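\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mydef}[1]{{\bf #1}}
\newcommand{\FSVT}{{\sf FSVT}}
\newcommand{\FSVD}{{\sf FSVD}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\ex}{{\sf ex}}
\newcommand{\G}{\mathfrak G}
\newcommand{\e}{\mathbf e}

\begin{document}

\title[A direct proof of two regularity formulas]{A direct proof of the
regularity formulas for 1432-avoiding and vexillary matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rajchgot, Robichaux, and Weigandt expressed the Castelnuovo-Mumford regularity
of a $1432$-avoiding matrix Schubert variety as a sum of lengths of diagonal
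paths, and that of a vexillary one as a sum of lengths of antidiagonal paths.

We prove both formulas by the same count in set-valued tableaux. After a shift,
the extra entries of any tableau fall into antichains, one for each term of the
formula. Conversely, any choice of such antichains can be added up to form a
tableau. No induction on permutations is needed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Castelnuovo-Mumford regularity} of a graded module bounds the degrees
of its syzygies. This paper gives a short proof of the two main theorems of
J.~Rajchgot, C.~Robichaux, and A.~Weigandt \cite{RRW}, which compute the
regularity of two families of Schubert determinantal ideals. One of these
families contains the one-sided mixed ladder determinantal ideals.

Fix a field $\Bbbk$, and give $S=\Bbbk[z_{ij}:1\leq i,j\leq n]$ the standard
grading. A permutation $w\in S_n$ has a Schubert determinantal ideal
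$I_w\subseteq S$, a Grothendieck polynomial $\G_w$, and a Rothe diagram $D(w)$.
As observed in \cite{RRRSW}, they are related by
\begin{equation}\label{eq:reg}
\reg(S/I_w)=\deg(\G_w)-\#D(w).
\end{equation}
In both families $\G_w$ is a generating function for set-valued tableaux, so the
problem is to find how many entries such a tableau can have.

\subsection{Summary of results}
The four theorems below are \cite[Theorems 1.1, 1.3, 1.5, and 1.7]{RRW}. We write
$\sigma_k(w)$ for the part of $D(w)$ strictly southeast of $(k,w_k)$, and
$\rho_d$ for the size of a largest diagonal path in a set of cells. Full
definitions are in Section~\ref{sec:background}.

\begin{theorem}\label{thm:reg1432}
If $w\in S_n$ avoids $1432$, then
\[\reg(S/I_w)=\sum_{k=1}^n\rho_d(\sigma_k(w)).\]
\end{theorem}

\begin{example}\label{ex:w}
For $w=241635$ we have $D(w)=\{(1,1),(2,1),(2,3),(4,3),(4,5)\}$. The nonempty
sets $\sigma_k=\sigma_k(w)$ are
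\[\sigma_1=\{(2,3),(4,3),(4,5)\},\quad \sigma_2=\{(4,5)\},\quad
\sigma_3=\{(4,3),(4,5)\}.\]
Hence $\reg(S/I_w)=2+1+1=4$.
\end{example}

By \eqref{eq:reg}, Theorem~\ref{thm:reg1432} amounts to a degree formula.

\begin{theorem}\label{thm:deg1432}
If $w\in S_n$ avoids $1432$, then
\[\deg(\G_w)=\#D(w)+\sum_{k=1}^n\rho_d(\sigma_k(w)).\]
\end{theorem}

A vexillary permutation $v$ has a Young diagram $\lambda(v)$ whose cells are
labeled by ranks. The cells with label at least $k$ form $\tau_k(v)$, and
$\rho_a$ denotes the size of a largest antidiagonal path.

\begin{theorem}\label{thm:regVex}
If $v\in S_n$ is vexillary, then
\[\reg(S/I_v)=\sum_{k=1}^n\rho_a(\tau_k(v)).\]
\end{theorem}

\begin{example}\label{ex:v}
For $v=152634$ the labeled diagram $\lambda(v)$ is
\[\ytableausetup{boxsize=1.4em,centertableaux}
\begin{ytableau}1&1&1\\2&2\end{ytableau}\]
and so $\reg(S/I_v)=2+1=3$.
\end{example}

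Again there is an equivalent degree formula.

\begin{theorem}\label{thm:degVex}
If $v\in S_n$ is vexillary, then
\[\deg(\G_v)=\#D(v)+\sum_{k=1}^n\rho_a(\tau_k(v)).\]
\end{theorem}

Call an entry of a tableau \emph{extra} if it is not the least one in its cell.
In a weakly increasing set-valued filling of a poset, the places where a given
integer is extra form an antichain. This observation gives both upper bounds.
For the lower bounds, we attach a filling with entries $0$ and $1$ to each
antichain and take the sum. The only facts about $\G_w$ used in proving the
degree formulas are the tableau expansions of N.~Fan and P.~Guo \cite{FG} and of
A.~Knutson, E.~Miller, and A.~Yong \cite{KMY}. Both are also taken as known in
\cite{RRW}, and neither says how large a tableau can be.

\subsection{Connections to the literature}
In \cite{RRW}, Theorem~\ref{thm:deg1432} is deduced from the Fan--Guo expansion
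by descending induction in weak order, with a step that rearranges a maximal
tableau along a diagonal path. Theorem~\ref{thm:degVex} is proved there by a
different induction, which follows the right-hand side through the cases of
Lascoux's transition recurrence. Our count replaces both inductions. The
extremal tableaux we use are essentially those built step by step in
\cite[Section~3]{RRW}; writing them as sums makes it immediate that they are
tableaux.

O.~Pechenik, D.~Speyer, and A.~Weigandt \cite{PSW} found a formula for
$\deg(\G_w)$, valid for every $w$, in terms of increasing subsequences. Another
proof of it is in \cite{DMS}. E.~Hafner \cite{Hafner} reproved its vexillary case
by bounding the number of up-elbows on each pipe of a bumpless pipe dream, and
related it to Theorem~\ref{thm:degVex}. Her bound is the closest precedent we
know for our vexillary upper bound. For Grassmannian permutations, a different
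tableau argument appears in \cite{PS}. We use none of these results.

Cutting an order-preserving map into level sets, each recorded by an antichain,
is a classical idea; see \cite{Stanley}. Maximizing turns of nonintersecting
lattice paths, as in the work on ladder determinantal rings in
\cite{GK,Robichaux}, is closely related. Our increasing fillings are instances
of the set-valued $P$-partitions of \cite{LP}. For Rothe tableaux the level sets
do not match the regions $\sigma_k(w)$. We correct for this with a linear order
on $[n]$ (Lemma~\ref{lem:order}), which we have not seen elsewhere.

\subsection{Outline of the paper}
Section~\ref{sec:background} fixes notation and proves the lemma on antichains.
Section~\ref{sec:tableaux} states the two tableau expansions and shifts the
entries of the tableaux. The degree formulas are proved in
Section~\ref{sec:proofs}, and the regularity formulas in Section~\ref{sec:CM}.

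\section{Combinatorial background}\label{sec:background}

\subsection{Grothendieck polynomials}
Let $[n]=\{1,\dots,n\}$, write $w_i=w(i)$ for $w\in S_n$, and let $s_i$ be the
transposition of $i$ and $i+1$. It acts on $\mathbb Z[x_1,\dots,x_n]$ by
exchanging $x_i$ and $x_{i+1}$. Put $\partial_if=(f-s_if)/(x_i-x_{i+1})$. The
\mydef{Grothendieck polynomials} \cite{LS} are determined by
$\G_{n\,\cdots\,2\,1}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
\[\G_{ws_i}=\partial_i\big((1-x_{i+1})\G_w\big)\qquad\text{when }w_i>w_{i+1}.\]

\subsection{Permutations}
Cells $(i,j)$ are indexed as in a matrix. The \mydef{dots} of $w\in S_n$ are the
cells $(k,w_k)$, and the \mydef{rank} $r_w(i,j)$ is the number of dots weakly
northwest of $(i,j)$. The \mydef{hook} of a cell consists of that cell, the cells
due north of it, and the cells due west of it. The \mydef{Rothe diagram}
\[D(w)=\{(i,j)\in[n]^2:w_i>j\text{ and }w^{-1}(j)>i\}\]
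is the set of cells of $[n]^2$ whose hook contains no dot. For $k\in[n]$, put
\[\sigma_k(w)=\{(i,j)\in D(w):i>k\text{ and }j>w_k\}.\]

A set of cells is a \mydef{diagonal path} if, of any two of them, one is strictly
south and strictly east of the other. Replacing east by west defines an
\mydef{antidiagonal path}. The largest sizes of a diagonal path and of an
antidiagonal path inside a set $C$ are $\rho_d(C)$ and $\rho_a(C)$.

A permutation \mydef{avoids $1432$} if none of its subsequences of length four is
in the relative order $1432$. It is \mydef{vexillary} if it avoids $2143$ in the
same sense.

Let $v$ be vexillary. A \mydef{diagonal} of the grid is the set of all cells with
a given value of $j-i$; we number its cells from the northwest. As in
\cite{KMY}, the \mydef{shape} $\lambda(v)$ is the Young diagram with as many cells
on each diagonal as $D(v)$ has. (Its row lengths $\lambda_a$ are those of $D(v)$,
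sorted.) Let $\mu(v)$ be the smallest Young diagram containing $D(v)$. For each
row $a$ of $\lambda(v)$, the \mydef{flag} $\phi_a$ is the row index of the last
cell of $\mu(v)$ on the diagonal through $(a,\lambda_a)$.

If $d$ is the $m$th cell of $D(v)$ on some diagonal, let $\bar d$ be the $m$th
cell of that diagonal. Thus $d\mapsto\bar d$ is a bijection from $D(v)$ to
$\lambda(v)$. Define
\[F_v(\bar d)=r_v(d)\qquad\text{and}\qquad
\tau_k(v)=\{c\in\lambda(v):F_v(c)\geq k\}.\]

\subsection{Set-valued fillings}
A \mydef{filling} $X$ of a finite set $P$ assigns a finite nonempty set $X(c)$ of
integers to each $c\in P$. The elements of $X(c)$ other than its minimum are its
\mydef{extra entries}. Put
\[\#X=\sum_{c\in P}\#X(c)\qquad\text{and}\qquad\ex(X)=\#X-\#P,\]
so that $\ex(X)$ counts all extra entries. When $P$ is a poset, $X$ is
\mydef{increasing} if $\max X(b)\leq\min X(c)$ whenever $b<c$.

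We add fillings cell by cell:
\[(X+Y)(c)=\{x+y:x\in X(c),\ y\in Y(c)\}.\]
Differences are defined likewise, and an integer-valued function is regarded as a
filling by singletons. Maxima and minima are additive, so a sum of increasing
fillings is increasing.

For an antichain $A$ of a poset $P$, define a filling of $P$ by
\[\chi_A(c)=\begin{cases}
\{0,1\}&\text{if }c\in A,\\
\{1\}&\text{if }c>a\text{ for some }a\in A,\\
\{0\}&\text{otherwise.}
\end{cases}\]

\begin{lemma}\label{lem:poset}
Let $P$ be a finite poset.
\begin{enumerate}
\item If $X$ is increasing and $t\in\mathbb Z$, then the elements $c$ such that
$t$ is an extra entry of $X(c)$ form an antichain.
\item If $A$ is an antichain, then $\chi_A$ is increasing and $\ex(\chi_A)=\#A$.
\item If all entries of $X_1,\dots,X_n$ lie in $\{0,1\}$, then
$\ex(\sum_kX_k)=\sum_k\ex(X_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t$ were extra at both $b$ and $c$ with $b<c$, then
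$t\leq\max X(b)\leq\min X(c)<t$.

(2) If $b<c$ and $1\in\chi_A(b)$, then $c>b\geq a$ for some $a\in A$, so
$\chi_A(c)=\{1\}$. The count is clear.

(3) A sum of singletons and $m$ copies of $\{0,1\}$ consists of $m+1$ consecutive
integers.
\end{proof}

\section{Tableau formulas for Grothendieck polynomials}\label{sec:tableaux}

For a filling $T$ with positive entries, let
$\mathbf x^T=\prod_c\prod_{t\in T(c)}x_t$. This monomial has degree $\#T$.

\subsection{Set-valued Rothe tableaux}
Let $\FSVD(w)$ be the set of fillings $T$ of $D(w)$ such that
\begin{itemize}
\item $T(i,j)\subseteq[i]$,
\item $\min T(b)\geq\max T(c)$ if $b$ is due west of $c$, and
\item $\max T(b)<\min T(c)$ if $b$ is due north of $c$.
\end{itemize}
The following is the case $\mathbf y=0$ of the cited result.

\begin{theorem}[{\cite[Theorem~1.1]{FG}}]\label{thm:FG}
If $w$ avoids $1432$, then
\[\G_w=\sum_{T\in\FSVD(w)}(-1)^{\ex(T)}\mathbf x^T.\]
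\end{theorem}

Suppose $(i,j)\in D(w)$ and $k<i$. Then $w_k\neq j$. According as $w_k<j$ or
$w_k>j$,
\begin{equation}\label{eq:either}
\text{exactly one of}\quad (i,j)\in\sigma_k(w)\quad\text{and}\quad(k,j)\in D(w)
\quad\text{holds.}
\end{equation}
For $c=(i,j)\in D(w)$, put
\[N(c)=\{k:c\in\sigma_k(w)\}.\]
This set indexes the dots northwest of $c$, so $\#N(c)=r_w(c)$. By
\eqref{eq:either}, $c$ is the $(i-r_w(c))$th cell of $D(w)$ in its column.

Call a filling $X$ of $D(w)$ \mydef{admissible} if
\begin{itemize}
\item $X$ has nonnegative entries and is increasing eastward in each row, and
\item $r_w-X$ has nonnegative entries and is increasing southward in each column.
\end{itemize}

\begin{lemma}\label{lem:shiftRothe}
If $w$ avoids $1432$, then $\deg(\G_w)-\#D(w)$ is the maximum of $\ex(X)$ over
the admissible fillings $X$ of $D(w)$.
\end{lemma}

\begin{proof}
Terms of equal degree in Theorem~\ref{thm:FG} have equal sign, so
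$\deg(\G_w)-\#D(w)$ is the maximum of $\ex(T)$ over $\FSVD(w)$. Given any filling
$T$ of $D(w)$, put $X(i,j)=i-T(i,j)$. Then $\ex(X)=\ex(T)$.

The first condition for admissibility says that the entries of $T$ in row $i$ are
at most $i$ and weakly decrease eastward. At the $m$th cell of $D(w)$ in a
column, $r_w-X=T-m$. So the second condition says that the entries of $T$ are
positive and strictly increase down columns. Thus $X$ is admissible exactly when
$T\in\FSVD(w)$.
\end{proof}

\subsection{Set-valued Young tableaux}
Fix a vexillary $v$. Let $\FSVT(v)$ be the set of fillings $T$ of $\lambda(v)$
such that
\begin{itemize}
\item the entries in row $a$ lie in $[\phi_a]$,
\item $\max T(b)\leq\min T(c)$ if $b$ is due west of $c$, and
\item $\max T(b)<\min T(c)$ if $b$ is due north of $c$.
\end{itemize}
In the conventions of \cite{KMY}, the next statement is the specialization
$x_i\mapsto1-x_i$, $y_j\mapsto1$.

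\begin{theorem}[{\cite[Theorem~5.8]{KMY}}]\label{thm:KMY}
If $v$ is vexillary, then
\[\G_v=\sum_{T\in\FSVT(v)}(-1)^{\ex(T)}\mathbf x^T.\]
\end{theorem}

Order $\lambda(v)$ by declaring $b\leq c$ when $c$ is weakly southeast of $b$.
The antichains are then the antidiagonal paths. The next lemma restates the flag
condition in terms of $F_v$. It is a form of the known fact that $D(v)$ is the
southeastmost excited Young diagram of $\lambda(v)$ in $\mu(v)$ (see
\cite{KMY,Weigandt}); we prove it from the definitions.

\begin{lemma}\label{lem:shiftYoung}
Let $v$ be vexillary.
\begin{enumerate}
\item The function $F_v$ is increasing.
\item $\deg(\G_v)-\#D(v)$ is the maximum of $\ex(X)$ over the increasing fillings
$X$ of $\lambda(v)$ with $X(c)\subseteq\{0,1,\dots,F_v(c)\}$ for all $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $v$ from the notation and write $\e=(1,1)$. First,
\begin{equation}\label{eq:hook}
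\text{the hook of a cell of $\mu$ contains at most one dot.}
\end{equation}
Indeed, suppose the hook of $(i,j)\in\mu$ contains two dots, namely $(k,j)$ with
$k<i$ and $(i,v_i)$ with $v_i<j$. Take $(i',j')\in D$ weakly southeast of
$(i,j)$. Its hook has no dot, so $i'>i$ and $j'>j$. Then the positions
$k<i<i'<v^{-1}(j')$ carry a $2143$ pattern.

(1) The hook of $c$ contains $r(c)-r(c-\e)$ dots. So for $c\in\mu$,
\eqref{eq:hook} shows that $r(c)$ counts the cells outside $D$ on the diagonal of
$c$, up to and including $c$. It follows that $\bar d=d-r(d)\e$ for $d\in D$. In
other words, $c\in\lambda$ corresponds to $c+F(c)\e\in D$.

Let $c\in\lambda$ be the $m$th cell of its diagonal, and let $0\leq t\leq F(c)$.
The number of cells of $D$ on this diagonal up to and including $c+t\e$ is
$m+t-r(c+t\e)$. This first reaches $m$ at $t=F(c)$. Hence
\[F(c)=\min\{t\geq0:r(c+t\e)\leq t\}.\]
Since $r$ weakly increases to the south and east, so does $F$.

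(2) There is no cancellation in Theorem~\ref{thm:KMY}, so $\deg(\G_v)-\#D$ is the
maximum of $\ex(T)$ over $\FSVT(v)$. Subtract $a$ from all entries in row $a$.
This preserves $\ex$ and identifies $\FSVT(v)$ with the set of increasing
fillings $X$ that have nonnegative entries and satisfy
\begin{equation}\label{eq:fit}
c+(\max X(c))\,\e\in\mu\qquad\text{for all }c\in\lambda.
\end{equation}
Here we use that \eqref{eq:fit} at the last cell of a row is the flag condition
for that row, and implies \eqref{eq:fit} for the rest of the row. It remains to
show that \eqref{eq:fit} holds if and only if $\max X(c)\leq F(c)$ for all $c$.
The ``if'' direction follows from $c+F(c)\e\in D\subseteq\mu$.

Conversely, assume \eqref{eq:fit} and let $d\in D$. Walk from $d$ by unit steps
south or east within $D$ until no step is possible, ending at $d'=(i,j)$. Such
steps preserve rank, so $r(d')=r(d)$ and therefore $\bar d\leq\bar{d'}$. As
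$(i,j)$ is in $D$ while $(i+1,j)$ and $(i,j+1)$ are not, we have $v_{i+1}\leq j$
and $v^{-1}(j+1)\leq i$. Thus the hook of $d'+\e=\bar{d'}+(r(d)+1)\e$ contains
two dots, and this cell is outside $\mu$ by \eqref{eq:hook}. Now \eqref{eq:fit}
gives $\max X(\bar d)\leq\max X(\bar{d'})\leq r(d)=F(\bar d)$.
\end{proof}

\section{Proofs of degree formulas}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:deg1432}}
Fix $w$ avoiding $1432$, and abbreviate $D(w)$, $r_w$, $\sigma_k(w)$ to $D$, $r$,
$\sigma_k$. In an admissible filling, the possible extra entries at $c$ are
$1,\dots,r(c)$, and $c$ lies in exactly $r(c)$ of the sets $\sigma_k$. The
following order tells us how to match the two lists.

\begin{lemma}\label{lem:order}
There is a linear order $\prec$ on $[n]$ such that, for all $c,c'\in D$:
\begin{enumerate}
\item if $c'$ is due east of $c$, then $N(c)$ is an initial segment of $N(c')$;
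\item if $c'$ is due south of $c$, then $N(c)$ is a final segment of $N(c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k\to l$ if $\sigma_k$ has a cell in row $l$. This forces $k<l$ and
$w_k<w_l$, and hence $\sigma_l\subseteq\sigma_k$. For $k<l$, declare
\[k\prec l\ \text{ if }k\to l,\qquad l\prec k\ \text{ otherwise.}\]
Let $k<l<m$. If $k\to l$ and $l\to m$, then $k\to m$ because
$\sigma_l\subseteq\sigma_k$. If $k\to m$, say $(m,j)\in\sigma_k$, then
\eqref{eq:either} gives $(m,j)\in\sigma_l$ or $(l,j)\in D$; thus $l\to m$ or
$k\to l$. These two facts exclude the two cyclic orientations of $\{k,l,m\}$, so
$\prec$ is a linear order.

In both (1) and (2) we have $N(c)\subseteq N(c')$. Write $c=(i,j)$, and take
$k\in N(c)$ and $l\in N(c')\setminus N(c)$.

(1) Here $l<i$, so $(l,j)\in D$ by \eqref{eq:either}, and $w_k<j<w_l$. If $k<l$,
then $(l,j)\in\sigma_k$, so $k\to l$. If $l<k$, then $l\not\to k$ since
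$w_l>w_k$. Either way $k\prec l$.

(2) Here $w_l<j<w_i$ and $k<i<l$. If $\sigma_k$ contained a cell $(l,j')$, then
$w_k<j'<w_l<w_i$, and the positions $k<i<l<w^{-1}(j')$ would carry a $1432$
pattern. So $l\prec k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg1432}]
Order each $\sigma_k$ by declaring $b\leq c$ when $c$ is weakly northeast of $b$.
Its antichains are its diagonal paths. By Lemma~\ref{lem:shiftRothe}, we must
show that the maximum of $\ex(X)$ over admissible $X$ is
$\sum_k\rho_d(\sigma_k)$.

\smallskip
\noindent{\sf Upper bound.} Let $X$ be admissible. For $c\in\sigma_k$, let
$p_k(c)\in[r(c)]$ be the position of $k$ when $N(c)$ is listed in the order
$\prec$. By Lemma~\ref{lem:order}, $p_k$ is constant on each row of $\sigma_k$,
and $r-p_k$ is constant on each column. So the filling
\[Z_k=X-p_k=(r-p_k)-(r-X)\]
of $\sigma_k$ is increasing eastward in rows and northward in columns. If
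$(i',j)\leq(i,j')$ in $\sigma_k$, then $w_i>j'\geq j$ and $w^{-1}(j)>i'\geq i$,
so the corner $(i,j)$ also lies in $\sigma_k$. Passing through this corner shows
that $Z_k$ is increasing on the poset $\sigma_k$.

Each extra entry of $X(c)$ lies in $[r(c)]$, so it equals $p_k(c)$ for exactly
one $k\in N(c)$. Then $0$ is an extra entry of $Z_k(c)$. For fixed $k$, this
happens at no more than $\rho_d(\sigma_k)$ cells, by Lemma~\ref{lem:poset}(1).
Hence $\ex(X)\leq\sum_k\rho_d(\sigma_k)$.

\smallskip
\noindent{\sf Lower bound.} Choose any largest antichain $A_k$ in each
$\sigma_k$. Define fillings $X_k$ and $Y_k$ of $D$ to be $\chi_{A_k}$ and
$1-\chi_{A_k}$, respectively, on $\sigma_k$, and to be $\{0\}$ elsewhere. In each
row of $D$ the cells of $\sigma_k$ are the eastmost ones, and in each column they
are the southmost ones. So by Lemma~\ref{lem:poset}(2), $X_k$ is increasing
eastward in rows and $Y_k$ is increasing southward in columns. Both have entries
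in $\{0,1\}$.

Put $X=\sum_kX_k$. Since $c$ lies in exactly $r(c)$ of the sets $\sigma_k$, we
have $r-X=\sum_kY_k$. Thus $X$ is admissible, and
$\ex(X)=\sum_k\#A_k=\sum_k\rho_d(\sigma_k)$ by Lemma~\ref{lem:poset}(3).
\end{proof}

\begin{example}
In Example~\ref{ex:w} we have $3\prec1\prec2$. The choice $A_1=\{(2,3),(4,5)\}$,
$A_2=\{(4,5)\}$, $A_3=\{(4,3)\}$ gives the following filling $X$ and tableau $T$.
\[\begin{array}{c|ccccc}
c&(1,1)&(2,1)&(2,3)&(4,3)&(4,5)\\\hline
N(c)\text{ in order}&\emptyset&\emptyset&1&3,1&3,1,2\\
X(c)&\{0\}&\{0\}&\{0,1\}&\{0,1\}&\{1,2,3\}\\
T(c)&\{1\}&\{2\}&\{1,2\}&\{3,4\}&\{1,2,3\}
\end{array}\]
The upper bound assigns the extra entry at $(2,3)$ to $\sigma_1$, the one at
$(4,3)$ to $\sigma_3$, and the two at $(4,5)$ to $\sigma_1$ and $\sigma_2$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:degVex}}
Here no matching is needed, because an extra entry $k$ already lies in
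$\tau_k(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:degVex}]
We compute the maximum in Lemma~\ref{lem:shiftYoung}(2).

\smallskip
\noindent{\sf Upper bound.} Let $X$ be as in that lemma. If $k$ is an extra entry
of $X(c)$, then $1\leq k\leq F_v(c)\leq n$, so $c\in\tau_k(v)$. For fixed $k$,
these cells form an antichain by Lemma~\ref{lem:poset}(1). Hence
$\ex(X)\leq\sum_{k=1}^n\rho_a(\tau_k(v))$.

\smallskip
\noindent{\sf Lower bound.} For $k\in[n]$, choose any largest antichain $A_k$ in
$\tau_k(v)$, and form the filling $\chi_{A_k}$ of $\lambda(v)$. Since $F_v$ is
increasing, $\chi_{A_k}$ is $\{0\}$ outside $\tau_k(v)$. So the increasing
filling $X=\sum_k\chi_{A_k}$ has nonnegative entries and satisfies
\[\max X(c)\leq\#\{k\in[n]:c\in\tau_k(v)\}=F_v(c).\]
By Lemma~\ref{lem:poset}(3), $\ex(X)=\sum_k\#A_k=\sum_k\rho_a(\tau_k(v))$.
\end{proof}

\begin{example}
In Example~\ref{ex:v}, take $A_1=\{(1,3),(2,2)\}$ and $A_2=\{(2,1)\}$. Then
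$\chi_{A_1}+\chi_{A_2}$ is
\[\ytableausetup{boxsize=1.5em,centertableaux}
\begin{ytableau}0&0&01\\0&01\end{ytableau}\ +\
\begin{ytableau}0&0&0\\01&1\end{ytableau}\ =\
\begin{ytableau}0&0&01\\01&12\end{ytableau}\ ,
\quad\text{giving}\quad
T=\begin{ytableau}1&1&12\\23&34\end{ytableau}\ .\]
This tableau respects the flag $\phi=(2,4)$ and has $8=\deg(\G_v)$ entries.
\end{example}

\section{Castelnuovo-Mumford regularity of Schubert determinantal ideals}
\label{sec:CM}

The \mydef{Schubert determinantal ideal} $I_w\subseteq S$ is generated by the
minors of size $r_w(i,j)+1$ of the northwest $i\times j$ submatrix of the generic
$n\times n$ matrix, for all $i,j\in[n]$. The \mydef{regularity} $\reg(S/I_w)$ is
the largest $j-i$ for which the graded Betti number $\beta_{i,j}(S/I_w)$ is
nonzero. The \mydef{$K$-polynomial} $K(S/I_w;t)$ is $(1-t)^{n^2}$ times the
Hilbert series of $S/I_w$. The passage from degrees to regularity is the standard
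one from \cite{RRRSW}.

\begin{proof}[Proof of Theorems~\ref{thm:reg1432} and~\ref{thm:regVex}]
For every $w\in S_n$, the ring $S/I_w$ is Cohen-Macaulay and $I_w$ has height
$\#D(w)$ \cite{Fulton}. The regularity of a graded Cohen-Macaulay quotient $S/I$
is the degree of its $K$-polynomial minus the height of $I$
\cite[Lemma~2.5]{BV}. Also, $K(S/I_w;t)=\G_w(1-t,\dots,1-t)$ by
\cite[Theorem~2.1]{Buch} or \cite[Theorem~A]{KM}.

If $w$ avoids $1432$ or is vexillary, the top degree terms of $\G_w$ share a sign
by Theorem~\ref{thm:FG} or Theorem~\ref{thm:KMY}. So this substitution preserves
the degree, and \eqref{eq:reg} holds. Now apply Theorems~\ref{thm:deg1432}
and~\ref{thm:degVex}.
\end{proof}

\begin{remark}
The regularity formulas in \cite[Sections~6 and~7]{RRW}, for patches of
Grassmannian Schubert varieties and for one-sided mixed ladder determinantal
ideals, are obtained there by reduction to the vexillary degree formula. The
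proof above can therefore be used for those applications as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BV}
B.~Benedetti and M.~Varbaro.
On the dual graphs of Cohen-Macaulay algebras.
{\em Int. Math. Res. Not. IMRN}, 2015(17):8085--8115, 2015.

\bibitem{Buch}
A.~S. Buch.
Grothendieck classes of quiver varieties.
{\em Duke Math. J.}, 115(1):75--103, 2002.

\bibitem{DMS}
M.~Dreyer, K.~M\'esz\'aros, and A.~St.~Dizier.
On the degree of Grothendieck polynomials.
{\em Algebr. Comb.}, 7(3):627--658, 2024.

\bibitem{FG}
N.~J.~Y. Fan and P.~L. Guo.
Set-valued Rothe tableaux and Grothendieck polynomials.
{\em Adv. in Appl. Math.}, 128:Paper No. 102203, 2021.

\bibitem{Fulton}
W.~Fulton.
Flags, Schubert polynomials, degeneracy loci, and determinantal formulas.
{\em Duke Math. J.}, 65(3):381--420, 1992.

\bibitem{GK}
S.~R. Ghorpade and C.~Krattenthaler.
Computation of the $a$-invariant of ladder determinantal rings.
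{\em J. Algebra Appl.}, 14(9):1540014, 2015.

\bibitem{Hafner}
E.~S. Hafner.
Vexillary Grothendieck polynomials via bumpless pipe dreams, 2022.
arXiv:2201.12432.

\bibitem{KM}
A.~Knutson and E.~Miller.
Gr\"obner geometry of Schubert polynomials.
{\em Ann. of Math.}, 161(3):1245--1318, 2005.

\bibitem{KMY}
A.~Knutson, E.~Miller, and A.~Yong.
Gr\"obner geometry of vertex decompositions and of flagged tableaux.
{\em J. Reine Angew. Math.}, 630:1--31, 2009.

\bibitem{LP}
T.~Lam and P.~Pylyavskyy.
Combinatorial Hopf algebras and $K$-homology of Grassmannians.
{\em Int. Math. Res. Not. IMRN}, 2007:Art. ID rnm125, 2007.

\bibitem{LS}
A.~Lascoux and M.-P. Sch\"utzenberger.
Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck
d'une vari\'et\'e de drapeaux.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 295(11):629--633, 1982.

\bibitem{PSW}
O.~Pechenik, D.~E Speyer, and A.~Weigandt.
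Castelnuovo-Mumford regularity of matrix Schubert varieties.
{\em Selecta Math. (N.S.)}, 30, 2024. arXiv:2111.10681.

\bibitem{PS}
O.~Pechenik and M.~St.~Denis.
Degrees of $P$-Grothendieck polynomials and regularity of Pfaffian varieties.
{\em Algebr. Comb.}, 8, 2025. arXiv:2405.17645.

\bibitem{RRRSW}
J.~Rajchgot, Y.~Ren, C.~Robichaux, A.~St.~Dizier, and A.~Weigandt.
Degrees of symmetric Grothendieck polynomials and Castelnuovo-Mumford regularity.
{\em Proc. Amer. Math. Soc.}, 149(4):1405--1416, 2021.

\bibitem{RRW}
J.~Rajchgot, C.~Robichaux, and A.~Weigandt.
Castelnuovo-Mumford regularity of ladder determinantal varieties and patches of
Grassmannian Schubert varieties.
{\em J. Algebra}, 617:160--191, 2023. arXiv:2202.03995.

\bibitem{Robichaux}
C.~Robichaux.
Castelnuovo-Mumford regularity for $321$-avoiding Kazhdan-Lusztig varieties.
Preprint; extended abstract in {\em S\'em. Lothar. Combin.}, 89B:Art. 45, 2023.

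\bibitem{Stanley}
R.~P. Stanley.
Two poset polytopes.
{\em Discrete Comput. Geom.}, 1:9--23, 1986.

\bibitem{Weigandt}
A.~Weigandt.
Bumpless pipe dreams and alternating sign matrices.
{\em J. Combin. Theory Ser. A}, 182:Paper No. 105470, 2021.

\end{thebibliography}

\end{document}
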